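# Hitting times of integrable flows: Rüssmann non-degeneracy, resonant targets, and a power saving

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dettmann, Marklof and Strömbergsson proved a limit law for the times at which an integrable flow hits small targets. They assumed that the flow direction has an absolutely continuous law, and that the target positions are smooth and generic. We replace the first assumption by Rüssmann's non-degeneracy condition, remove genericity, and lower smoothness to Hölder continuity of exponent greater than $1/d$. The threshold $1/d$ is sharp. Under quantitative forms of their assumptions we also prove a power-saving error term, in every dimension and for any number of targets.

## 1. Introduction

### 1.1 Setting

Fix $d\ge2$, $k\ge1$, a bounded open set $\mathcal U\subset\mathbb R^l$, a $C^\infty$ map $f:\mathcal U\to\mathbb R^d$, and continuous maps $\theta,\phi_1,\dots,\phi_k:\mathcal U\to\mathbb T^d$. Choose $J\in\mathcal U$ according to an absolutely continuous probability measure $\lambda$, and follow the trajectory $\theta(J)+tf(J)$. The $j$th target is
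$$\phi_j(J)+\rho A_j(J)\Omega_j(J)\subset\mathbb T^d .$$
Here $A_j$ is a smooth $d\times(d-1)$ matrix with $\det(f,A_j)\neq0$. The set $\Omega_j\subset\mathbb R^{d-1}\times\mathcal U$ is bounded and open, its boundary is $\mathrm{Leb}\times\lambda$-null, and its sections $\Omega_j(J)$ have smooth positive volume. This includes the setting of [DMS], after discarding a closed $\lambda$-null set. Put
$$\sigma(J)=\Big(\sum_j|\det(f,A_j)|\operatorname{vol}\Omega_j(J)\Big)^{-1},\qquad \psi=(\phi_1-\theta,\dots,\phi_k-\theta)\in\mathbb T^{d\times k}.$$
Let $0<t_1\le t_2\le\cdots$ be the hitting times, and let $\tau_{n,\rho}=\rho^{d-1}t_n/\sigma(J)$.

Two conventions matter only for non-generic targets. A time at which several targets are hit is listed once for each. An exact passage through $\phi_j(J)$ is not counted as a hit of target $j$. On a non-periodic trajectory such a passage occurs at most once, at a time independent of $\rho$, so counting it would only add a zero to the limit sequence.

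### 1.2 Previous results

The main theorem of [DMS] (Theorems 1 and 2 there) says that $(\tau_{1,\rho},\dots,\tau_{N,\rho})$ converges in law as $\rho\to0$ if $\theta$ and the $\phi_j$ are smooth and the following two conditions hold.

* **(Reg)** The law of $f(J)/|f(J)|$ on the sphere is absolutely continuous.
* **(Gen)** Almost surely, no nonzero $m\in\mathbb Z^k$ has $\psi(J)m\in\mathbb Rf(J)+\mathbb Q^d$.

The underlying equidistribution theorem allows Lipschitz data and extends work of Elkies–McMullen [EM] and Marklof–Strömbergsson [MS]. Zhang [Z] proved a pointwise version, averaged over $\log\rho$, again for full-dimensional families of directions. For *constant* $\psi$, equidistribution along non-degenerate curves of directions follows from Shah [Sh] and Shah–Yang [SY].

For constant $\psi$, polynomial rates of equidistribution are due to Strömbergsson [St] for $d=2,k=1$, to Kim [K] for $k=1$, and to Strömbergsson–Södergren–Vishe [SSV] for $d=2$. The irreducibility hypothesis in Lin's general theorem [L] forces $k=1$ here. For variable $\psi$, rates are known when $d=2,k=1$ [BV, V]. I know of no earlier rate for $d\ge3$, $k\ge2$, even for constant $\psi$.

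### 1.3 New results

Our hypotheses are the following.

* **(ND)** For $\lambda$-almost every $J$, the partial derivatives of $f$ at $J$ of all orders $\ge0$ span $\mathbb R^d$.
* **(Höl)** $\psi$ is locally $\alpha$-Hölder for some $\alpha\in(1/d,1]$.

Condition (ND) is Rüssmann's condition from KAM theory. By Sard's theorem it follows from (Reg). For $d\ge3$ it is much weaker: (Reg) requires $d-1$ random parameters, whereas (ND) holds for the one-parameter family $f(J)=(1,J,\dots,J^{d-1})$.

We now define the limit process. Under (ND), almost surely $\mathbb Rf(J)\cap\mathbb Q^d=\{0\}$ (see §2). Let
$$\mathcal R_J=\{m\in\mathbb Z^k:\psi(J)m\in\mathbb Rf(J)+\mathbb Q^d\}.$$
This is a direct summand of $\mathbb Z^k$. For $m\in\mathcal R_J$ we can write uniquely $\psi(J)m=tf(J)+\chi_J(m)$, with $t\in\mathbb R$ and $\chi_J(m)\in\mathbb Q^d/\mathbb Z^d$. The set
$$\Theta_J=\mathrm{SL}_d(\mathbb Z)\cdot\{b\in\mathbb T^{d\times k}: bm=\chi_J(m)\text{ for all }m\in\mathcal R_J\}$$
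is a finite union of cosets of a subtorus.

Write $z=(z_1,z')\in\mathbb R\times\mathbb R^{d-1}$. Choose $h_J\in\mathrm{SL}_d(\mathbb R)$ with $h_J(\sigma(J)f(J))=e_1$, and put
$$W_j(J)=\{-(h_JA_j(J)y)':y\in\Omega_j(J)\}.$$
Then $\sum_j\operatorname{vol}W_j(J)=1$. Given $J$, take $g$ Haar-random in a fundamental domain for $\mathrm{SL}_d(\mathbb R)/\mathrm{SL}_d(\mathbb Z)$, and independently take $b=(b_1,\dots,b_k)$ uniform in $\Theta_J$. Let $\tau_1\le\tau_2\le\cdots$ be the first coordinates, with multiplicity, of the points of the $k$ sets
$$g(\mathbb Z^d+b_j)\cap\big((0,\infty)\times W_j(J)\big).$$
The joint law of these affine lattices is $\mathrm{SL}_d(\mathbb R)$-invariant, so the choice of $h_J$ is irrelevant. Each $\tau_n$ is almost surely finite, since the coordinates of $g^{-1}e_1$ are almost surely rationally independent. Under (Gen) we have $\Theta_J=\mathbb T^{d\times k}$, and this is the process of [DMS].

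**Theorem 1.** *Assume (ND) and (Höl). For every $N$, as $\rho\to0$,*
$$(J,\tau_{1,\rho},\dots,\tau_{N,\rho})\longrightarrow(J,\tau_1,\dots,\tau_N)\quad\text{in law.}$$

Since the convergence is joint with $J$, it also covers the normalisation by $\int\sigma\,d\lambda$ used in [DMS].

For the rate we quantify (Gen). Let $\|\cdot\|$ denote sup-norm distance to the integer lattice, and set
$$E(m,Q,\varepsilon)=\{J:\|\psi(J)m-tf(J)\|<\varepsilon\text{ for some }|t|\le Q\}.$$

**Theorem 2.** *Assume (Höl). Suppose that $\lambda$ has a Lipschitz density with compact support in $\mathcal U$, and that $f/|f|$ is a submersion on this support. Suppose there is $D\ge1$ such that, for all $0<\varepsilon<1$:*

1. *the $\varepsilon$-neighbourhood of each $\partial\Omega_j$ has $\mathrm{Leb}\times\lambda$-measure at most $D\varepsilon^{1/D}$;*
2. *$\lambda(E(m,Q,\varepsilon))\le DQ^D\varepsilon^{1/D}$ whenever $m\in\mathbb Z^k$ and $0<|m|\le Q$.*

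*Then for every $N$ there is $\delta>0$ such that*
$$\sup_{T_1,\dots,T_N>0}\big|\mathbb P(\tau_{n,\rho}\le T_n\ \forall n\le N)-\mathbb P(\tau_n\le T_n\ \forall n\le N)\big|\ll\rho^\delta .$$

For any $\psi$, condition 2 holds for $\psi+c$ for almost every constant $c\in\mathbb T^{d\times k}$. Indeed, the mean of $\lambda(E(m,Q,\varepsilon))$ over $c$ is $O(Q\varepsilon^{d-1})$. Hence the sum of $Q^{-k-3}2^{i/2}\lambda(E(m,Q,2^{-i}))$ over $Q,i\in\mathbb N$ and $0<|m|\le Q$ is finite for almost every $c$.

The exponent $\delta$ is not optimised, and no rate is claimed under (ND) alone.

**Theorem 3 (sharpness).**

*(a) For every $d\ge2$ there is a system with $k=1$, satisfying (Reg) and (Gen), in which $\psi$ is $\frac1d$-Hölder and $\tau_{1,\rho}$ has no limit law.*

*(b) Suppose $f$ is real analytic, $\mathcal U$ is connected, and (ND) fails. Then, after composing $f$ with a linear map arbitrarily close to the identity, there is a constant $\psi$ (with $k=1$) satisfying (Gen) such that each trajectory misses the target for all small $\rho$.*

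The proof of Theorem 1 follows the scheme of [EM, DMS], using Shah's idea of working with a single unipotent direction tangent to a curve. Its main new ingredient is Lemma 4. Theorem 2 rests on Theorem 7, an effective equidistribution theorem for all $d$ and $k$.

## 2. Preliminaries

Let $G=\mathrm{SL}_d(\mathbb R)$ and $\Gamma=\mathrm{SL}_d(\mathbb Z)$. For $k\ge0$ let
$$X_k=(G\ltimes\mathbb R^{d\times k})/(\Gamma\ltimes\mathbb Z^{d\times k}).$$
We write its points as $[g,b]$, with $g\in G$, $b\in\mathbb T^{d\times k}$, and $[g\gamma,b]=[g,\gamma b]$ for $\gamma\in\Gamma$. The group acts by $h[g,b]=[hg,b]$ and $\xi+[g,b]=[g,b+g^{-1}\xi]$. Integrals over $X_k$ use Haar probability measure, and distances come from a right-invariant Riemannian metric. For $m\in\mathbb Z^k$ put $\Lambda_m[g,b]=g(\mathbb Z^d+bm)$, and write $\Lambda_j=\Lambda_{e_j}$.

Let $\operatorname{ht}(g)=\max(\|g\|_{\rm op},\|g^{-1}\|_{\rm op})$ and $X_k(K)=\{[g,b]:\operatorname{ht}(g)\le K\}$. Lattices in $X_0(K)$, and their duals, are $K^{-1}$-separated. Conversely, by reduction theory, a lattice lies in $X_0(O(\varepsilon^{-d}))$ if it or its dual is $\varepsilon$-separated. The letter $\kappa$ denotes small positive constants that may change from line to line. The complement of $X_0(K)$ has measure $O(K^{-\kappa})$, and $O(K^{-2})$ when $d=2$.

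Define $a_R=\operatorname{diag}(R^{1-d},R,\dots,R)$ and $u(w)z=(z_1,z'-z_1w)$ for $w\in\mathbb R^{d-1}$. Then
$$a_Ru(w)=u(R^dw)a_R,\qquad u(w)^{-T}z=(z_1+w\cdot z',z').\tag{1}$$

We use four published results. The second and third are transported to our notation by $g\mapsto g^{-T}$, and the fourth by permuting coordinates.

**Ratner [R].** An ergodic invariant probability measure for a one-parameter unipotent flow on a finite-volume homogeneous space is the invariant measure on a closed orbit of a closed connected subgroup containing the flow.

**Shah–Yang [SY, Theorem 1.4].** Let $v$ be a smooth curve in $\mathbb R^{d-1}$ whose first $d-1$ derivatives are everywhere linearly independent, and let $\Gamma'\le\Gamma$ have finite index. The image of any absolutely continuous probability measure under $s\mapsto a_Ru(v(s))\Gamma'$ tends to Haar measure as $R\to\infty$.

**Kleinbock–Margulis [KM, Proposition 2.3].** Suppose the derivatives of positive order of a smooth map $v$ at $J_0$ span $\mathbb R^{d-1}$. Then on some neighbourhood $B$ of $J_0$,
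$$\operatorname{vol}\{J\in B:a_Ru(v(J))\Gamma\notin X_0(K)\}\ll K^{-\kappa}\qquad(R,K\ge1).\tag{2}$$

**Kim [K, Theorem 1.3].** Let $\mathbb E_w$ denote the average over the unit ball of $\mathbb R^{d-1}$. For $b\in\mathbb T^d$ and $R\ge1$, let $Z$ be the least positive integer with $\min_{1\le q\le Z}\|qb\|\le Z^2R^{-1/2}$. There are $\kappa>0$ and a Sobolev norm $\mathcal S$, with polynomial weights in the height, such that for $F\in C_c^\infty(X_1)$ and $\operatorname{ht}(g)\le Z^\kappa$,
$$\mathbb E_wF(a_Ru(w)[g,b])=\int F+O(\mathcal S(F)Z^{-\kappa}).$$

**Charts.** Our statements are invariant under signed permutations of coordinates. A *chart* is a closed cube $B\subset\mathcal U$ on which, after such permutations:

* $f=f_1\cdot(1,v)$ with $f_1>0$, and $\partial_1v_1\ne0$;
* the derivatives of positive order of $v$ span $\mathbb R^{d-1}$ at each point, and (2) holds;
* $\psi$ has an $\alpha$-Hölder lift to $\mathbb R^{d\times k}$, which we fix.

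All derivatives of a smooth function vanish at almost every point of its zero set. So under (ND), the sets $\{n\cdot f=0\}$ for $n\in\mathbb Z^d\setminus\{0\}$, and the set where $f/|f|$ has zero differential, are $\lambda$-null. In particular, the interiors of countably many charts cover $\lambda$-almost all of $\mathcal U$. On a chart we put
$$x_R(J)=[a_Ru(v(J)),\psi(J)].$$

**Hits as lattice points.** On a chart take $h_J=a_{r(J)}u(v(J))$, where $r^{d-1}=\sigma f_1$. Put $R=1/\rho$ and $\tilde x_R(J)=a_{r(J)}x_R(J)$. Target $j$ is hit at time $t$ and position $y\in\Omega_j(J)$ exactly when $tf-\rho A_jy\in\mathbb Z^d+\psi_j$. Applying $a_Rh_J$ to this vector gives
$$z=\big(\rho^{d-1}t/\sigma+O(\rho^d),\,-(h_JA_jy)'\big).\tag{3}$$
For small $\rho$, this is a bijection between the hits at real times and the points $z\in\Lambda_j(\tilde x_R(J))$ with $z'\in W_j(J)$. The uncounted passages through $\phi_j(J)$ correspond to $z'=0$. We write
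$$\mathcal Z_{j,T}=\{(z,J):0<z_1\le T,\ z'\in W_j(J)\}.$$
The boundary of this set is $\mathrm{Leb}\times\lambda$-null.

## 3. Early hits are rare

The proof below counts lattice points on short segments outside a non-divergence exceptional set, in the spirit of Beresnevich–Yang [BY].

**Lemma 4.** *Let $B$ be a chart, $m\in\mathbb Z^k\setminus\{0\}$, $H,Q,R\ge1$ and $0<\eta\le1$. The set of $J\in B\setminus E(m,Q,H/R)$ for which $\Lambda_m(x_R(J))$ meets the box $\{|z_1|<\eta,\ |z'|<H\}$ has volume*
$$\ll H\eta^\kappa+|m|Q^{-\kappa}.$$
*The constants are independent of $m,H,Q,R,\eta$.*

*Proof.* We may assume that $Q/|m|$ exceeds a large constant, as otherwise the bound is trivial. For $J$ in the set, there is $(q,p)\in\mathbb Z\times\mathbb Z^{d-1}$ such that $y=(q,p)+\psi m$ satisfies
$$|y_1|<\eta R^{d-1},\qquad |y'-y_1v|<H/R.$$
The second inequality says $|y-(y_1/f_1)f|<H/R$. Since $J\notin E(m,Q,H/R)$, we get $|y_1|>f_1Q$. As $y_1=q+O(|m|)$, it follows that
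$$Q\ll|q|\ll\eta R^{d-1},\qquad |p-qv(J)+\zeta(J)|<H/R,$$
where $\zeta=(\psi m)'-(\psi m)_1v$ has $\alpha$-Hölder constant $O(|m|)$.

Consider one dyadic range $s^{d-1}\le|q|<2s^{d-1}$, with $s\ge1$. Cut $B$ into segments parallel to $e_1$ of length $\asymp s^{-d}$. If $J$ and $J_0$ lie in the same segment, then
$$|p-qv(J)+\zeta(J_0)|\le\varepsilon/s,\qquad \varepsilon:=Hs/R+C|m|s^{1-d\alpha},\tag{4}$$
for a constant $C$. We claim that this range contributes volume $O(\varepsilon^\kappa)$. We may assume $\varepsilon\le1$. Put $K=\varepsilon^{-1/(2d)}$.

By (2), the segments containing no $J_0$ with $a_su(v(J_0))\Gamma\in X_0(K)$ fill a volume $O(K^{-\kappa})$. In any other segment, fix such a $J_0$. If (4) holds somewhere in the segment, then $|p-qv(J_0)+\zeta(J_0)|\ll1/s$. Thus $a_su(v(J_0))(q,p)$ lies in a fixed ball of bounded radius, which leaves $O(K^d)$ pairs $(q,p)$.

Since $|\partial_1v_1|\gg1$, for each pair (4) holds on a proportion $O(\varepsilon)$ of the segment. The total volume is therefore $O(K^{-\kappa}+K^d\varepsilon)$, proving the claim.

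Finally, sum $(Hs/R)^\kappa+(|m|s^{1-d\alpha})^\kappa$ over the dyadic ranges with $Q\ll s^{d-1}\ll\eta R^{d-1}$. The first series is geometrically increasing. The second is geometrically decreasing, because $d\alpha>1$. This gives the lemma. ∎

## 4. Proof of Theorem 1

Let $\Gamma'\le\Gamma$ have finite index, and define $X_k'$ like $X_k$ with $\Gamma'$ in place of $\Gamma$. Let $S_m$ be the set of $x\in X'_k$ for which $\Lambda_m(x)$ meets the hyperplane $z_1=0$. The next lemma adapts [DMS, Lemmas 6–8].

**Lemma 5.** *Let $w\ne0$, and let $\nu$ be a $u(\mathbb Rw)$-invariant probability measure on $X'_k$ that projects to Haar measure on $G/\Gamma'$. If $\nu(S_m)=0$ for all $m\in\mathbb Z^k\setminus\{0\}$, then $\nu$ is Haar measure.*

*Proof.* Haar measure on $G/\Gamma'$ is ergodic by Moore's theorem. So almost every ergodic component of $\nu$ satisfies the hypotheses, and we may assume $\nu$ is ergodic. By Ratner's theorem it is the invariant measure on a closed orbit $\mathcal Hx$. The projection of $\mathcal H$ to $G$ has an orbit of full measure, so it equals $G$.

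Hence $\mathcal L=\operatorname{Lie}(\mathcal H)\cap\mathbb R^{d\times k}$ is a $G$-submodule. It therefore has the form $\{\xi:\xi m=0\ \forall m\in V\}$ for a subspace $V\subset\mathbb R^k$. By the Levi–Malcev theorem, $\mathcal H=\xi_0(G\ltimes\mathcal L)\xi_0^{-1}$ for some translation $\xi_0$. If $V=0$ we are done, so suppose $V\neq0$.

From $u(w)\in\mathcal H$ we get $(u(w)-1)\xi_0\in\mathcal L$. That is, $(\xi_0m)_1=0$ for all $m\in V$.

The compact set $\Theta=\{b:\xi_0+[1,b]\in\mathcal Hx\}$ is a single orbit of $\Gamma'\ltimes\mathcal L$, and so a countable union of $\mathcal L$-orbits. By Baire's theorem and transitivity, these are open in $\Theta$. Hence they are finite in number and closed. Thus $\mathcal L$, and with it $V$, is a rational subspace.

Choose a nonzero $m\in V\cap\mathbb Z^k$. Then $\Theta m$ is a finite $\Gamma'$-invariant subset of $\mathbb T^d$, so it consists of torsion points. Replacing $m$ by a multiple, we may assume $\Theta m=\{0\}$. Every point of $\mathcal Hx$ has the form $\xi_0+[g,b]$ with $b\in\Theta$, so its affine lattice $\Lambda_m$ contains $\xi_0m$. Hence $\nu(S_m)=1$, a contradiction. ∎

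**Proposition 6.** *Let $k\ge0$. Suppose $\lambda$ is concentrated on a chart $B$, has bounded density, and satisfies (Gen). Then the law of $(J,x_R(J))$ on $B\times X'_k$ tends to $\lambda\times\mathrm{Haar}$ as $R\to\infty$.*

*Proof.* **The case $k=0$.** We use Pyartli's device of fibering by curves. Fix an interior point $J_0$, and choose $\ell$ so that the derivatives of $(1,v)$ of order at most $\ell$ at $J_0$ span $\mathbb R^d$. Put
$$\gamma(s)=(s^{n_1},\dots,s^{n_l}),\qquad n_i=(\ell+1)^l+(\ell+1)^{i-1}.$$
Under this substitution, monomials of degree at most $\ell$ become distinct powers of $s$, all lower than those arising from monomials of higher degree. So the $d$ components of $(1,v)(J_0+\gamma(s))$ have linearly independent Taylor series, and their Wronskian has a nonzero Taylor series.

Some $s$-derivative of the Wronskian of $(1,v)(J+\gamma(s))$ is therefore nonzero for all $J$ near $J_0$ and $0\le s\le s_0$, with $s_0$ small. For such $J$ the Wronskian has finitely many zeros, and the Shah–Yang theorem applies between them.

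Let $F\in C_c(G/\Gamma')$, and let $\varphi$ be continuous and supported near $J_0$. Then
$$\int\varphi(J)F(x_R(J))\,dJ=\int\frac1{s_0}\int_0^{s_0}\varphi(J+\gamma(s))F(x_R(J+\gamma(s)))\,ds\,dJ.$$
By dominated convergence this tends to $\int\varphi\int F$. A partition of unity and approximation in $L^1$ complete this case.

**The case $k\ge1$.** The fibres of $X'_k\to G/\Gamma'$ are compact, so the laws are tight. Let $\mu=\int\delta_J\times\mu_J\,d\lambda(J)$ be a limit point. By the first case, almost every $\mu_J$ projects to Haar measure.

For fixed $s$, equation (1) gives
$$x_R(J+sR^{-d}e_1)=\xi+u\big(s\,\partial_1v(J)+o(1)\big)x_R(J),\qquad|\xi|\ll R^{1-d\alpha}\to0 .$$
Translation is continuous in $L^1$, so $\mu$ is invariant under $(J,x)\mapsto(J,u(s\partial_1v(J))x)$. Taking rational $s$, we see that almost every $\mu_J$ is $u(\mathbb R\partial_1v(J))$-invariant.

Let $O$ be the open set of $x$ for which $\Lambda_m(x)$ meets the box of Lemma 4. By (Gen), $\lambda(E(m,Q,H/R))\to0$ for fixed $m\neq0$, $Q$ and $H$. Hence
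$$\mu(B\times O)\ll H\eta^\kappa+|m|Q^{-\kappa}.$$
Letting $Q\to\infty$, then $\eta\to0$, then $H\to\infty$ gives $\mu(B\times S_m)=0$. By Lemma 5, almost every $\mu_J$ is Haar measure. ∎

*Proof of Theorem 1.* There are only countably many possible pairs $(\mathcal R_J,\chi_J)$, and the conclusion is stable under countable convex combinations of measures $\lambda$. So we may assume that $\lambda$ has bounded density and is concentrated on a Borel subset of a chart, on which $(\mathcal R_J,\chi_J)=(\mathcal R,\chi)$ is constant. We may also assume that on this set, for each $m\in\mathcal R$, the number $t$ in $\psi m=tf+\chi(m)$ is bounded.

Choose $P\in\mathrm{GL}_k(\mathbb Z)$ whose first $k_0$ columns form a basis of $\mathcal R$. Then, almost surely,
$$\psi(J)P=\big(\beta+f(J)\,t(J)^T,\ \psi^*(J)\big).$$
Here $\beta$ is a constant rational $d\times k_0$ matrix and $t(J)\in\mathbb R^{k_0}$ is bounded. The map $\psi^*$ is $\alpha$-Hölder on the whole chart, and satisfies (Gen) by the definition of $\mathcal R$.

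Let $\Gamma'$ be a principal congruence subgroup fixing $\beta$ modulo integers. Define the continuous map
$$\iota:X'_{k-k_0}\to X_k,\qquad\iota[g,b]=[g,(\beta,b)P^{-1}].$$
Since $a_Ru(v)f=R^{1-d}f_1e_1$, the point $x_R(J)$ differs from $\iota[a_Ru(v(J)),\psi^*(J)]$ by a translation of size $O(R^{1-d})$. By Proposition 6, the law of $(J,x_R(J))$ tends to $\lambda\times\nu$, where $\nu=\iota_*\mathrm{Haar}$.

Splitting a fundamental domain of $\Gamma'$ into fundamental domains of $\Gamma$ shows that $\nu$ is the law of $[g,b]$ in §1.3. As $\nu$ is $G$-invariant, $(J,\tilde x_R(J))$ has the same limit.

Along any sequence $R\to\infty$, use Skorokhod's theorem to realise this as almost sure convergence $(J_R,\tilde x_R)\to(J,x)$. Then the points of $\Lambda_j(\tilde x_R)$ converge locally to those of $\Lambda_j(x)$.

By $G$-invariance and Fubini's theorem, $\Lambda_j(x)\setminus\{0\}$ almost surely avoids any given Lebesgue-null set. So, almost surely, no nonzero $z\in\Lambda_j(x)$ has $z'=0$, or has $(z,J)\in\partial\mathcal Z_{j,T}$ for a rational $T>0$.

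The origin belongs to $\Lambda_j(x)$ with positive probability only if $e_j\in\mathcal R$ and $\chi(e_j)=0$. In that case $\psi_j=tf$ with $t$ bounded. The unique point of $\Lambda_j(\tilde x_R)$ tending to $0$ is then $(\rho^{d-1}t/\sigma,0)$, which is not counted.

By (3), almost surely $\#\{n:\tau_{n,\rho}\le T\}\to\#\{n:\tau_n\le T\}$ for all rational $T>0$. Hence $\tau_{n,\rho}\to\tau_n$ for every $n$. ∎

## 5. Effective equidistribution for all $d$ and $k$

Call a function on $X_k$ *$K$-tame* if it is supported in $X_k(K)$, bounded by $K$, and $K$-Lipschitz. In this section $K\ge2$, and exponents $O(1)$ depend only on $d$ and $k$.

**Theorem 7.** *For $d\ge2$ and $k\ge1$ there is $C$ with the following property. Suppose that $R\ge K^C$, that $\operatorname{ht}(g_0)\le K$, and that $\|b_0m\|\ge R^{-1/C}$ for all $m\in\mathbb Z^k$ with $0<|m|\le K^C$. Then every $K$-tame $F$ on $X_k$ satisfies*
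$$\Big|\mathbb E_wF(a_Ru(w)[g_0,b_0])-\int F\Big|\le K^{-1}.$$

*Proof.* Write $\mu(F)$ for the average on the left. When $k=1$ and $C$ is large, the integer $Z$ in Kim's theorem is at least $K^{C/8}$. Mollifying $F$ changes it by at most $1/(2K)$ and gives Sobolev norm $K^{O(1)}$. This proves the case $k=1$.

Now let $k\ge2$, and argue by induction. For an integer $k\times(k-1)$ matrix $P$ of rank $k-1$, put $\pi_P[g,b]=[g,bP]$. This map sends Haar measure to Haar measure. Let $A$ be a constant to be chosen last. If $C$ is large in terms of $A$, the induction hypothesis with $K^A$ in place of $K$ gives
$$\Big|\mu(\Psi\circ\pi_P)-\int\Psi\Big|\le K^{-A}\quad\text{for all $K^A$-tame $\Psi$ on $X_{k-1}$ and all }|P|\le K^A.\tag{5}$$

**Step 1: reduction to frequencies of full rank.** Expand
$$F[g,b]=\sum_{M\in\mathbb Z^{d\times k}}\hat F(g,M)\,e^{2\pi i\operatorname{tr}(M^Tb)}.$$
We may assume that $\hat F(g,M)=0$ unless $|g^{-T}M|\le K$. To see this, replace $F(x)$ by $\int F(\xi/K_1+x)\varphi(\xi)\,d\xi$, where $\varphi$ is a Schwartz function of integral one whose Fourier transform is supported in the unit ball. The new function is $O(K)$-tame and differs from $F$ by $O(K/K_1)$. It then suffices to apply the special case with a suitable $K_1=K^{O(1)}$ in place of $K$.

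Decompose $F=\sum_VF_V$ according to the row space $V\subset\mathbb R^k$ of $M$. This is well defined on $X_k$, because $\Gamma$ preserves row spaces. When $\operatorname{ht}(g)\le2K$, only matrices with $|M|\le2K^2$ occur. So there are $K^{O(1)}$ pieces, each $K^{O(1)}$-tame.

If a proper subspace $V$ occurs, then $V\subset m^\perp$ for a nonzero integer vector $m$ of size $K^{O(1)}$. Let the columns of $P$ be a basis of $m^\perp\cap\mathbb Z^k$ of size $K^{O(1)}$. Then $F_V=\Psi\circ\pi_P$ with $\Psi$ being $K^{O(1)}$-tame. By (5), these pieces contribute a total error $K^{O(1)-A}$.

There remains $F_*=F_{\mathbb R^k}$, which has mean zero and vanishes if $k>d$. Its Fourier coefficients are bounded by $K$, and vanish unless
$$g\Gamma\in X_0(K),\qquad |g^{-T}M|\le K,\qquad\operatorname{rank}M=k.\tag{6}$$
For each $g$, at most $K^{O(1)}$ matrices $M$ satisfy (6). For these, the first two columns $z,\tilde z$ of $g^{-T}M$ satisfy $|z\wedge\tilde z|\ge K^{-2}$.

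**Step 2: eliminating the last column.** For $L\ge2$ put $\Phi(x)=\mathbb E_wF_*(u(Lw)x)$. By (1),
$$|\mu(F_*)-\mu(\Phi)|\le K^{O(1)}LR^{-d}.\tag{7}$$

Fix $g$ such that $\Phi[g,\cdot]\not\equiv0$, and pick $|w_0|\le L$ with $u(w_0)g\Gamma\in X_0(K)$. Let $n$ be a column of any frequency of $\Phi[g,\cdot]$. By (1) and (6), the vector $(u(w_0)g)^{-T}n$ lies in the cylinder $\{|z_1|\le3KL,\ |z'|\le K\}$. It also lies in a fixed $K^{-1}$-separated lattice. So there are at most $K^{O(1)}L$ possible columns $n$. The same holds for $\Phi^2$, with the cylinder doubled.

A trigonometric polynomial $\varphi$ with $n_0$ frequencies satisfies $\sup|\varphi|^2\le n_0\int|\varphi|^2$. Let $p=2$ if $d\ge3$, and $p=4$ if $d=2$. Applying this inequality to $\Phi^{p/2}$ as a function of $b_k$ gives
$$|\Phi[g,b]|^p\le K^{O(1)}L\,\Psi[g,(b_1,\dots,b_{k-1})],\qquad \Psi:=\int_{\mathbb T^d}|\Phi|^p\,db_k .$$
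The function $\Psi$ is $(KL)^{O(1)}$-tame on $X_{k-1}$. Provided it is $K^A$-tame, (5) yields
$$|\mu(\Phi)|^p\le K^{O(1)}L\Big(\int_{X_k}|\Phi|^p+K^{-A}\Big).\tag{8}$$

In Steps 3 and 4 we prove that
$$\int_{X_k}|\Phi|^p\le K^{O(1)}L^{-5/4}.\tag{9}$$
Given this, choose $L$ to be a large fixed power of $K$, then $A$ large, and then $C$ large. The theorem follows from Step 1 and (7)–(9).

**Step 3: proof of (9) for $d\ge3$.** By Parseval's identity and (1),
$$|\langle F_*\circ u(w),F_*\rangle|\le K^2\int_{X_0}\#\{M\text{ satisfying (6)}:|w\cdot z'|,\ |w\cdot\tilde z'|\le2K\}\,dg.$$
The two inequalities force the orthogonal projection of $(0,w)$ onto the span of $z,\tilde z$ to have length at most $K^{O(1)}$.

Multiplying $g$ on the left by a rotation preserves Haar measure and (6), and rotates this plane. For a uniformly random plane, the event has probability at most $K^{O(1)}(1+|w|)^{-2}$. Therefore
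$$\int|\Phi|^2\le K^{O(1)}L^{1-d}\int_{|w|\le2L}\frac{dw}{(1+|w|)^2}\le K^{O(1)}L^{-2}\log L,$$
which implies (9).

**Step 4: proof of (9) for $d=2$.** Here we may assume $k=2$. Fix $g$ and put $c(M)=\hat\Phi(g,M)$, so that $\sum_M|c(M)|\le K^{O(1)}$.

If $c(M)\ne0$, then $1\le|\det M|\le K^2$. The first row of $g^{-T}M$ has length at most $2KL$, and the second has length between $K^{-1}$ and $K$. By (1), the $w$ for which $(u(w)g,M)$ satisfies (6) lie in an interval of length $2K^2$. Hence $|c(M)|\le K^{O(1)}/L$, and
$$\int|\Phi[g,b]|^4db=\sum_{M_0}|c*c(M_0)|^2,\qquad \sum|c*c|\le K^{O(1)},\qquad\max|c*c|\le K^{O(1)}/L.\tag{10}$$

The lattices with $a_{\sqrt L}^{-1}\,g\Gamma\notin X_0(L^{1/8})$ have measure $O(L^{-1/4})$. By (10) they contribute at most $K^{O(1)}L^{-5/4}$ to (9). For any other lattice, choose the representative $g$ with $\operatorname{ht}(a_{\sqrt L}^{-1}\,g)\le L^{1/8}$. The bounds on the rows then show that $c$ is supported on $|M|\le T$, where $T\asymp KL^{5/8}$.

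Fix $M_0=(m_{ij})\neq0$ with $|M_0|\le 2T$, and nonzero integers $\Delta,\Delta'$ of size at most $K^2$. We count the matrices $M=\begin{pmatrix}x_1&x_2\\x_3&x_4\end{pmatrix}$ with $|M|\le T$, $\det M=\Delta$ and $\det(M_0-M)=\Delta'$. After permuting rows and columns we may assume $m_{11}\ne0$. With $h=\det M_0+\Delta-\Delta'$, the two determinant equations give
$$m_{22}x_1+m_{11}x_4-m_{21}x_2-m_{12}x_3=h,$$
$$(m_{11}x_2-m_{12}x_1)(m_{11}x_3-m_{21}x_1)=-(\det M_0)x_1^2+m_{11}hx_1-m_{11}^2\Delta .$$

The first equation determines $x_4$ from the other entries. The right side of the second is a nonzero polynomial in $x_1$. Each of its at most two roots allows $O(T)$ pairs $(x_2,x_3)$. By the divisor bound, every other value of $x_1$ allows $O(T^{1/5})$ pairs. So there are $O(T^{6/5})$ matrices.

Summing over $\Delta,\Delta'$ gives
$$|c*c(M_0)|\le K^{O(1)}L^{-2}T^{6/5}\le K^{O(1)}L^{-5/4}\qquad(M_0\ne0).$$
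The term $M_0=0$ contributes at most $K^{O(1)}L^{-2}$ to the sum in (10). Together with $\sum|c*c|\le K^{O(1)}$, this proves (9). ∎

## 6. Proof of Theorem 2

By a partition of unity and a change of variables, we may assume that $\lambda$ is supported in the interior of a chart $B$ on which $v(J)=(J_1,\dots,J_{d-1})$. Call a function $F$ on $B\times X_k$ *$K$-tame* if it is $K$-Lipschitz in $J$ and each $F(J,\cdot)$ is $K$-tame.

**Proposition 8.** *There is $\delta_0>0$ such that, for large $R$ and every $R^{\delta_0}$-tame $F$,*
$$\int F(J,x_R(J))\,d\lambda(J)=\int\!\!\int F(J,x)\,dx\,d\lambda(J)+O(R^{-\delta_0}).$$

*Proof.* Fix $\epsilon>0$ with $(1-\epsilon)d\alpha>1$. Put $S=R^\epsilon$ and $R_1=R/S$. For $|w|\le1$, equation (1) gives
$$x_R\big(J+R_1^{-d}(w,0)\big)=\xi+a_Su(w)x_{R_1}(J),\qquad|\xi|\ll RR_1^{-d\alpha}\ll R^{-\kappa}.$$
Since the density of $\lambda$ is Lipschitz,
$$\int F(J,x_R(J))\,d\lambda=\int\mathbb E_wF\big(J,a_Su(w)x_{R_1}(J)\big)\,d\lambda+O(R^{\delta_0-\kappa}).$$

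Let $K=R^{\delta_1}$, with $\delta_0\le\delta_1$ and $\delta_1$ small. By Theorem 7, the inner average is within $K^{-1}$ of $\int F(J,x)\,dx$ unless one of the following occurs:

* $x_{R_1}(J)\notin X_k(K)$;
* for some $0<|m|\le K^C$, the affine lattice $\Lambda_m(x_{R_1}(J))$ has a point of norm less than $\eta=dKS^{-1/C}$.

Apply (2), Lemma 4 with $H=1$, and condition 2. For any $Q\ge K^C$, the exceptional $J$ have $\lambda$-measure
$$\ll K^{-\kappa}+K^{Ck}\big(\eta^\kappa+K^CQ^{-\kappa}+Q^DR_1^{-1/D}\big).$$
Take $Q=R_1^{1/(2D^2)}$ and then $\delta_1$ small enough. This bound becomes a negative power of $R$. Finally take $\delta_0$ small enough. ∎

Since $a_{r(J)}$ is smooth in $J$ and preserves Haar measure, the proposition also holds for $\tilde x_R$.

Put $\varepsilon=R^{-c}$ with $c>0$ small, and $T_*=\varepsilon^{-1/(2D)}$. Suppose first that all $T_n\le T_*$. Choose $\varepsilon^{-1}$-Lipschitz functions $0\le\varphi^-_{j,n}\le\varphi^+_{j,n}\le1$ on $\mathbb R^d\times B$ such that:

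* $\varphi^+_{j,n}=1$ within distance $\varepsilon$ of $\mathcal Z_{j,T_n}$;
* $\varphi^-_{j,n}=0$ within distance $\varepsilon$ of its complement;
* they agree outside the $2\varepsilon$-neighbourhood of its boundary.

Define
$$F^\pm(J,x)=\prod_{n=1}^N\min\Big\{1,\Big(\sum_j\sum_{z\in\Lambda_j(x)}\varphi^\pm_{j,n}(z,J)-n+1\Big)_+\Big\}.$$
Condition 2 implies (Gen), so exact passages through the $\phi_j$ have probability zero. By (3), the indicator of the event $\{\tau_{n,\rho}\le T_n\ \forall n\le N\}$ lies between $F^-(J,\tilde x_R(J))$ and $F^+(J,\tilde x_R(J))$. The indicator of the limiting event likewise lies between $F^-(J,x)$ and $F^+(J,x)$.

The mean number of points of a Haar-random affine lattice in a set equals the volume of the set. So condition 1 gives
$$\int\!\!\int(F^+-F^-)\ll T_*\varepsilon^{1/D}=\varepsilon^{1/(2D)}.$$
Multiply $F^\pm$ by a Lipschitz cutoff equal to one on $X_k(1/\varepsilon)$ and supported in $X_k(2/\varepsilon)$. By (2) and its analogue for Haar measure, this changes all the integrals by $O(\varepsilon^\kappa)$. The products are $\varepsilon^{-O(1)}$-tame, so Proposition 8 applies when $c$ is small. This proves the estimate when all $T_n\le T_*$.

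For larger $T_n$ we need a tail bound. Let $Y$ be a bounded set of volume $V$. Averaging first over translations and then using Siegel's mean value formula, the number of points of a Haar-random affine lattice in $Y$ has second moment
$$V+\int_{X_0}\sum_{z\in g\mathbb Z^d\setminus\{0\}}\operatorname{vol}\big(Y\cap(Y-z)\big)\,dg=V+V^2.$$
Its variance is therefore $V$. For each $J$, some $W_j(J)$ has volume at least $1/k$, so Chebyshev's inequality gives $\mathbb P(\tau_N>T_*)\ll1/T_*$. By the case already proved, $\mathbb P(\tau_{N,\rho}>T_*)$ is also bounded by a positive power of $\rho$. We may thus replace each $T_n$ by $\min(T_n,T_*)$. ∎

## 7. Proof of Theorem 3

**(a)** Take $\mathcal U=(0,1)^{d-1}$ with Lebesgue measure, and
$$f(v)=(1,v),\quad\theta=0,\quad\phi_1(v)=(0,\zeta(v)),\quad A_1y=(0,y),\quad\Omega_1(v)=(-\tfrac12,\tfrac12)^{d-1}.$$
Then (Reg) holds and $\sigma=1$. Condition (Gen) says that $\{v:\zeta(v)=sv+p\}$ is null for all $(s,p)\in\mathbb Q\times\mathbb Q^{d-1}$. Put
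$$\mathcal P(\zeta,\rho,T)=\operatorname{vol}\{v:\|qv-\zeta(v)\|<\rho/2\text{ for some integer }1\le q\le T\rho^{1-d}\}.$$
Under (Gen) this equals $\mathbb P(\tau_{1,\rho}\le T)$. If $\zeta$ is also Lipschitz, Theorem 1 gives $\mathcal P(\zeta,\rho,T)\to\mathbb P(\tau_1\le T)\le T$, and this limit is independent of $\zeta$. Put $c=\frac13\mathbb P(\tau_1\le1)>0$.

Let $C_0=C_0(d)$ be a constant fixed below, and let $[\cdot]$ denote the $\frac1d$-Hölder seminorm on $[0,1]^{d-1}$. The space $\mathcal B=\{\zeta:[\zeta]\le2C_0\}$ is complete in the sup norm. Let $\mathcal D$ be the set of Lipschitz $\zeta$ that satisfy (Gen) and $[\zeta]<2C_0$. It is dense in $\mathcal B$: mollify, shrink slightly, and add a typical small constant. We use three countable families of open sets, with $i\in\mathbb N$.

*First family.* For rational $(s,p)$, take the set of $\zeta$ with $\operatorname{vol}\{v:\zeta(v)=sv+p\}<1/i$. It is open and contains $\mathcal D$.

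*Second family.* Put $T_0=2^{-d}c$. Take the interior of the set of $\zeta$ with $\mathcal P(\zeta,\rho,T_0)<3c/4$ for some $\rho<1/i$. If $\sup|\zeta-\zeta_0|<\rho/2$, then $\mathcal P(\zeta,\rho,T_0)\le\mathcal P(\zeta_0,2\rho,c/2)$. Hence this interior contains $\mathcal D$.

*Third family.* Take the open set of $\zeta$ with $\mathcal P(\zeta,\rho,1/i)>c$ for some $\rho<1/i$. We show that it is dense.

Fix $\zeta_0\in\mathcal D$, and cut $[0,1]^{d-1}$ into cubes of side $r^d$, with $r$ small and $r^{-d}\in\mathbb N$. Call a cube *good* if it contains a point $v_0$ with $|qv_0-p-\zeta_0(v_0)|_\infty<r/2$, for some $p\in\mathbb Z^{d-1}$ and some integer $1\le q\le r^{1-d}$. The good cubes have total volume at least $\mathcal P(\zeta_0,r,1)$, which exceeds $2c$ for small $r$.

On each good cube choose such a pair $(q,p)$, and set
$$\omega(v)=\beta(v)\,\big(qv-p-\zeta_0(v)\big).$$
Here $0\le\beta\le1$ is $O(r^{-d})$-Lipschitz, vanishes on the boundary of the cube, and equals one on half its volume. Set $\omega=0$ elsewhere.

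For small $r$ we have $\sup|\omega|\ll_d r$ and $\operatorname{Lip}\omega\ll_d r^{1-d}$. Since $\min(r,r^{1-d}h)\le h^{1/d}$, we get $[\omega]\le C_0$ for a constant depending only on $d$. This fixes $C_0$.

Moreover $\zeta_0+\omega\in\mathcal B$ for small $r$. Indeed, at distances $h$ below some $h_0(\zeta_0)$, the increments of $\zeta_0$ are at most $C_0h^{1/d}$. At larger distances we use $[\zeta_0]<2C_0$ and $\sup|\omega|\to0$.

On a set of volume greater than $c$ we now have $\|qv-(\zeta_0+\omega)(v)\|=0$ for some $1\le q\le r^{1-d}$. Taking $\rho$ small shows that $\zeta_0+\omega$ belongs to every set of the third family. This proves density.

By Baire's theorem, some $\zeta\in\mathcal B$ lies in all the sets of all three families. By the first family it satisfies (Gen). Suppose $\tau_{1,\rho}$ had a limit law on $[0,\infty]$. By the third family, that law would give $\{0\}$ mass at least $c$. By the second, it would give $[0,T_0)$ mass at most $3c/4$. This is a contradiction.

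**(b)** At some point the derivatives of $f$ lie in a linear hyperplane. By analyticity, $f(\mathcal U)$ lies in that hyperplane. An arbitrarily small linear perturbation moves it to $n^\perp$ for some $n\in\mathbb Z^d\setminus\{0\}$. Take $\theta=0$ and $\phi_1$ constant with $n\cdot\phi_1$ irrational. Then (Gen) holds. Every trajectory stays in the closed subgroup $\{x:n\cdot x=0\}$ of $\mathbb T^d$, which is at positive distance from $\phi_1$. ∎
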